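\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Faber--Krahn Inequalities for Transmission Eigenvalues]
{Faber--Krahn Inequalities of Optimal Order for Higher Transmission Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to constants depending only on the dimension, the least value of the
$j$-th real transmission eigenvalue among star-shaped sets of given measure, for every
$j$ and every constant refractive index $n\neq1$. The lower bound holds on all bounded
open sets for the first eigenvalue and for the whole min--max sequence. It rests on a
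Lyapunov-type inequality for variable indices.

We also estimate from both sides all the real eigenvalues of any convex set, and we find
their exact asymptotics as $n\to1$. In this limit the ball misses the optimal value by an
unbounded factor, and the optimal order is reached by needles.
\end{abstract}

\maketitle

\section{Introduction}

Faber and Krahn proved that the measure of a bounded open set $\Omega\subset\R^N$ bounds
its first Dirichlet eigenvalue from below. Later, Berezin \cite{Be} and Li and Yau
\cite{LY} obtained a bound of optimal order for every eigenvalue,
\begin{equation}\label{liyau}
|\Omega|\,\lambda_j(\Omega)^{N/2}\ge c\,j .
\end{equation}

In the scattering of waves by a penetrable body with refractive index $n$, the role of
the Dirichlet problem is played by the interior transmission problem
\begin{equation}\label{itp}
\left\{\begin{array}{ll}
\Delta w+k^2n(x)w=0, & x\in\Omega,\\
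\Delta v+k^2v=0, & x\in\Omega,\\
w-v\in H^2_0(\Omega), & v,w\in L^2(\Omega),
\end{array}\right.
\end{equation}
which goes back to Kirsch \cite{Ki} and to Colton and Monk \cite{CM}. A number $k\ne0$ is
a \emph{transmission eigenvalue} if there is a nontrivial solution, and its multiplicity
is the dimension of the space of solutions. The real eigenvalues can be recovered from
scattering data, so lower bounds for them give information about the medium. Their
existence was proved by P\"aiv\"arinta and Sylvester \cite{PS} and by Cakoni, Gintides and
Haddar \cite{CGH}.

Two estimates for the first positive eigenvalue $k_1(\Omega,n)$ are in common use. We
quote them for $\inf n>1$.

\begin{thm}[Colton, P\"aiv\"arinta and Sylvester, \cite{CPS}]\label{cps}
We have
$$k_1(\Omega,n)^2\ge \frac{\lambda_1(\Omega)}{\sup n}.$$
\end{thm}

\begin{thm}[Cakoni, Gintides and Haddar, \cite{CGH}]\label{cgh}
If $B'\subset\Omega\subset B''$ are balls, then
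$$k_1(B'',\sup n)\le k_1(\Omega,n)\le k_1(B',\inf n).$$
\end{thm}

Theorem \ref{cps} is known as the Faber--Krahn inequality for transmission eigenvalues.
Whether there are inequalities of this kind for the higher eigenvalues is one of the open
problems in the survey of Cakoni and Haddar \cite{CH}. Even for $k_1$ the picture is
incomplete, since $k_1\to\infty$ as $n\to1$, while the bound in Theorem \ref{cps} stays
finite.

Much is known about the counting function of a fixed medium at high frequency, see for
instance \cite{LV, PhS, Ro}. However, those asymptotic results are not uniform in the
domain or in the index. Minimization at fixed measure was studied numerically by Kleefeld
\cite{Kl}. He observed that, for $n=4$, the disc does not minimize the first real
eigenvalue, he conjectured that it minimizes the eigenvalue of least modulus, and he
proposed the study of the higher ones. The eigenvalue of least modulus, which need not be
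real, is also the subject of the recent preprint \cite{LM}. We do not consider it here.

\bigskip

Our purpose is to prove Faber--Krahn inequalities for all the real eigenvalues, with the
optimal dependence on both $j$ and $n$. As far as we know, the optimal dependence on $n$
was unknown even for $j=1$. There turn out to be two regimes. For large $j$ the answer is
the one suggested by Weyl's law. For small $j$ it is larger, and it is governed by the
Stein--Tomas restriction exponent.

Let us fix some notation. Throughout, $N\ge2$, and $\Omega\subset\R^N$ is a nonempty
bounded open set with inner radius $r_\Omega$. The letters $c$, $C$ stand for positive
constants depending only on $N$, and $A\asymp B$ means $cB\le A\le CB$. We write
$\|\cdot\|$ for the $L^2$ norm and $\hat u$ for the unitary Fourier transform. Functions
on $\Omega$ are extended by zero unless we say otherwise.

An index $n\in L^\infty(\Omega)$ is \emph{admissible} if it is real, $\inf n>0$, and
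either $\inf n>1$ or $\sup n<1$. We then write
$$n=1+\sigma q,\qquad q=|n-1|,\qquad \sigma=\pm1 .$$
For a constant index we measure the contrast by
$$\delta=\frac{|n-1|}{n+1}\in(0,1).$$

\section{Statement of the results and plan of the paper}

For $k>0$, problem \eqref{itp} is associated with the Hermitian form
\begin{equation}\label{form}
Q_k(u)=\int_\Omega\frac{|\Delta u+k^2u|^2}{q}\,dx
+\sigma k^2\int_\Omega(\Delta u+k^2u)\,\bar u\,dx,\qquad u\in H^2_0(\Omega).
\end{equation}
Let $k_j=k_j(\Omega,n)$ be the least $k>0$ such that $Q_k\le0$ on some subspace of
dimension $j$. These min--max values are transmission eigenvalues, the ones constructed
in \cite{PS, CGH}. Let also $k_1^*\le k_2^*\le\dots$ be the list of \emph{all} the
positive transmission eigenvalues, repeated according to multiplicity.

We always have $k_1^*=k_1$ and $k_j^*\le k_j$. Moreover, $k_j^*=k_j$ for every $j$ if
$\Omega$ is star-shaped and $q$ does not increase along the rays from its center, and in
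particular if $\Omega$ is star-shaped and $n$ is constant. These facts are proved in the
Appendix.

Our main result is the following.

\begin{thm}\label{main}
Let $n>0$, $n\ne1$, be a constant, let $j\ge1$, and set
$$
F_j(n)=\frac1{(n+1)^{N/2}}\max\left\{\frac{j^{1/2}}{\delta^{(N+1)/2}},\ \frac j\delta\right\}.
$$
\begin{itemize}
\item[(a)] Every bounded open set satisfies $|\Omega|\,k_j(\Omega,n)^N\ge c\,F_j(n)$.
\item[(b)] There is a rectangular box such that $|\Omega|\,k_j(\Omega,n)^N\le C\,F_j(n)$.
\end{itemize}
In particular,
$$
\inf\big\{|\Omega|\,k_j^*(\Omega,n)^N:\ \Omega\mbox{ star-shaped}\big\}\asymp F_j(n),
$$
and for $j=1$ the same holds with the infimum over all bounded open sets.
\end{thm}

The two terms in $F_j$ are equal when $j=\delta^{1-N}$. We determine the order of the
infimum, and we make no claim about its exact value or about exact minimizers.

\bigskip

Section \S3 is devoted to lower bounds. The first term in $F_j$ comes from a
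Lyapunov-type inequality, valid for variable indices.

\begin{thm}\label{lyap}
For every bounded open set, every admissible index and every $j\ge1$,
\begin{equation}\label{lyapineq}
\frac{c\,j^{1/2}}{k_j(\Omega,n)^N}\le\int_\Omega|n(x)-1|^{\frac{N+1}2}\,dx .
\end{equation}
\end{thm}

A general medium may have real eigenvalues outside the min--max sequence. For the
complete list we prove:

\begin{thm}\label{all}
For every bounded open set, every admissible index and every $j\ge1$,
\begin{equation}\label{allvar}
|\Omega|\,(k_j^*)^N\ge\frac{c}{(1+\sup n)^{N/2}}\Big(\frac{\inf q}{\sup q}\Big)^{N/4}\,j .
\end{equation}
If $n$ is constant, then
\begin{equation}\label{allconst}
|\Omega|\,(k_j^*)^N\ge\frac{c}{(n+1)^{N/2}}\max\big\{\delta^{-(N+1)/2},\,j\big\}.
\end{equation}
\end{thm}

\bigskip

In Section \S4 we turn to convex sets, for which the size of every real eigenvalue can be
read from the geometry.

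\begin{thm}\label{convex}
Let $\Omega$ be convex, let $a_1\ge\dots\ge a_N$ be the semiaxes of its John ellipsoid,
and let $n$ be constant. Let $K_j$ be the least $K>0$ such that
\begin{equation}\label{three}
\delta Ka_1\ge1,\qquad \delta K^2a_N^2\ge1,\qquad
\delta K^Na_1\cdots a_N\prod_{i=2}^N\min\{1,\delta Ka_i\}\ge j .
\end{equation}
Then $\sqrt{n+1}\;k_j(\Omega,n)\asymp K_j$. In particular,
\begin{equation}\label{first}
\sqrt{n+1}\;k_1(\Omega,n)\asymp\frac1{\delta\diam\Omega}+\frac1{\sqrt\delta\;r_\Omega}.
\end{equation}
\end{thm}

For a fixed set and a vanishing contrast we also obtain the exact constant.

\begin{thm}\label{weak}
Let $\Omega$ be convex, let $\rho\in C(\overline\Omega)$ be strictly positive, and let
$X(\rho)$ be the supremum of $\int_I\rho\,ds$ over all the segments $I\subset\Omega$.
Then, for every $j$,
$$
\lim_{\ve\to0}|\ve|\,k_j(\Omega,1+\ve\rho)=\frac{4\pi}{X(\rho)}.
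$$
In particular, for constant indices, $|n-1|\,k_j(\Omega,n)\to4\pi/\diam\Omega$ as $n\to1$.
\end{thm}

\bigskip

In Section \S5 we discuss optimality. We prove part (b) of Theorem \ref{main}, and we
measure how far the ball is from being a minimizer.

\begin{cor}\label{shapes}
Let $n$ be constant, and let $B$ be a ball.
\begin{itemize}
\item[(a)] We have
$|B|\,k_j(B,n)^N\asymp F_j(n)\max\{1,(j\delta^{N-1})^{-1/2}\}$.
\item[(b)] If $\Omega$ is convex, is not a ball, and $|\Omega|=|B|$, then for each $j$ we
have $k_j(\Omega,n)<k_j(B,n)$ whenever $n$ is close enough to $1$.
\item[(c)] If $\Omega$ is convex and $|\Omega|\,k_1(\Omega,n)^N\le MF_1(n)$, then its
semiaxes satisfy $cM^{-1}\sqrt\delta\le a_i/a_1\le CM\sqrt\delta$ for $2\le i\le N$.
\end{itemize}
\end{cor}

We also show that the last formula of Theorem \ref{main} does not extend to all open
sets, because \eqref{allconst} is optimal for $j\le1/\delta$.

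\begin{prop}\label{holes}
Let $n$ be constant and $j\le1/\delta$. There is a bounded open set such that
$$|\Omega|\,k_j^*(\Omega,n)^N\le C\,(n+1)^{-N/2}\,\delta^{-(N+1)/2}.$$
\end{prop}

For $j>1/\delta$ we do not know the optimal joint dependence on $j$ and $\delta$ in
\eqref{allconst}. The section ends with a comparison with the earlier estimates.

\section{Lower bounds on arbitrary open sets}

We write $s_1(T)\ge s_2(T)\ge\dots$ for the singular values of a compact operator $T$.
Thus $s_j(T)$ is the largest $s$ such that $\|Tg\|\ge s\|g\|$ on some subspace of
dimension $j$.

We need the following refinement of the uniform Sobolev inequality of Kenig, Ruiz and
Sogge \cite{KRS}. It is the endpoint case of \cite[Theorem 12]{FS}.

\begin{thm}[Frank and Sabin]\label{fs}
Let $N\ge2$, $W\in L^{N+1}(\R^N)$ and $z\in\mathbb C\setminus[0,\infty)$. Then
$$
\sum_{i\ge1}s_i\big(W(-\Delta-z)^{-1}W\big)^{N+1}
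\le\frac C{|z|}\Big(\int_{\R^N}|W|^{N+1}dx\Big)^2 .
$$
\end{thm}

As is usual for Lyapunov inequalities (see, for example, \cite{DP}), we combine an energy
estimate with a Sobolev inequality.

\begin{proof}[Proof of Theorem \ref{lyap}]
Let $k=k_j$, and let $E\subset H^2_0(\Omega)$ be a subspace of dimension $j$ on which
$Q_k\le0$. Put $W=q^{1/2}\chi_\Omega$ and, for $u\in E$,
$$g=q^{-1/2}(\Delta u+k^2u)\in L^2(\Omega).$$
The extension of $u$ belongs to $H^2(\R^N)$, and $(\Delta+k^2)u=Wg$ in $\R^N$. By taking
Fourier transforms we see that $u\mapsto g$ is injective. Hence the functions $g$ form a
space $G$ of dimension $j$.

From $Q_k(u)\le0$ and the Cauchy--Schwarz inequality we get
$\|g\|^2\le k^2\|g\|\,\|Wu\|$, that is,
\begin{equation}\label{energy}
\|Wu\|\ge k^{-2}\|g\|.
\end{equation}

For $\eta>0$, let $T_\eta=W(-\Delta-k^2-i\eta)^{-1}W$. Then $T_\eta g=Wu_\eta$, where
$$
\hat u_\eta(\xi)=\frac{k^2-|\xi|^2}{|\xi|^2-k^2-i\eta}\;\hat u(\xi).
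$$
The multiplier is bounded by $1$, and it tends to $-1$ almost everywhere as $\eta\to0$.
So $T_\eta g\to-Wu$ in $L^2$, uniformly on the unit sphere of the finite dimensional
space $G$. By \eqref{energy},
$$\liminf_{\eta\to0}s_j(T_\eta)\ge k^{-2}.$$
Now Theorem \ref{fs} gives
$$
j\,k^{-2(N+1)}\le Ck^{-2}\Big(\int_\Omega q^{\frac{N+1}2}dx\Big)^2,
$$
which is \eqref{lyapineq}.
\end{proof}

\subsection{Constant indices}

By completing the square in \eqref{form}, we find
\begin{equation}\label{square}
Q_k(u)=\int_\Omega\frac1q\,\Big|\Delta u+k^2\,\frac{n+1}2\,u\Big|^2dx
-\frac{k^4}4\int_\Omega q\,|u|^2dx .
\end{equation}
When $n$ is constant we use the variable $\kappa=k\sqrt{(n+1)/2}$, and we define
$\kappa_j$, $\kappa_j^*$ accordingly. Then $Q_k(u)\le0$ if and only if
\begin{equation}\label{quasi}
\|\Delta u+\kappa^2u\|\le\delta\kappa^2\|u\|,
\end{equation}
and the same holds with strict inequalities.

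The next lemma is the counting argument of \cite{Be, LY}.

\begin{lem}\label{count}
Let $E\subset L^2(\Omega)$ be a subspace of dimension $j$, and let $A\subset\R^N$ be a
measurable set such that $\int_A|\hat u|^2d\xi\ge\frac12\|u\|^2$ for all $u\in E$. Then
$j\le2(2\pi)^{-N}|\Omega|\,|A|$.
\end{lem}

\begin{proof}
If $u_1,\dots,u_j$ is an orthonormal basis of $E$, Bessel's inequality in $L^2(\Omega)$
gives $\sum_i|\hat u_i(\xi)|^2\le(2\pi)^{-N}|\Omega|$ for every $\xi$. It remains to
integrate over $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (a)]
Let $\kappa=\kappa_j$, and let $E$ be a subspace of dimension $j$ on which \eqref{quasi}
holds. By Chebyshev's inequality, for $u\in E$ at most one quarter of $\|\hat u\|^2$ lies
outside the shell
\begin{equation}\label{shell}
A=\big\{\xi:\ \big||\xi|^2-\kappa^2\big|\le2\delta\kappa^2\big\}.
\end{equation}
Since $|A|\le C\delta\kappa^N$, Lemma \ref{count} gives $|\Omega|\kappa^N\ge cj/\delta$.
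This is the second term in $F_j(n)$.

If $\delta\ge1/2$, the first term is at most a constant times the second. If
$\delta<1/2$, then $1/3<n<3$ and $q\le4\delta$, so Theorem \ref{lyap} gives
$|\Omega|k_j^N\ge cj^{1/2}\delta^{-(N+1)/2}$.
\end{proof}

\subsection{The complete list of eigenvalues}

Here we linearize the problem and estimate singular values, a device used for
transmission eigenvalues in \cite{HKOP}. The point is to keep the constants independent
of $\Omega$.

\begin{proof}[Proof of Theorem \ref{all}]
Put $\bar n=1+\sup n$ and $\omega=\sup q/\inf q$. Let
$\mathcal L=L^2(\Omega,q^{-1}dx)$, and let $\mathcal H$ be $H^2_0(\Omega)$ with the norm
$\|\Delta u\|_{\mathcal L}$. Then $U=\Delta:\mathcal H\to\mathcal L$ is an isometry, and
the inclusion $J:\mathcal H\to\mathcal L$ is compact.

Every subspace of $\mathcal H$ of dimension $i$ contains some $u\ne0$ with
$$\lambda_i(\Omega)\|u\|^2\le\|\nabla u\|^2\le\|u\|\,\|\Delta u\|.$$
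Hence, by \eqref{liyau},
$$s_i(J)\le\frac{\sqrt\omega}{\lambda_i(\Omega)}\le C\sqrt\omega\,\Big(\frac{|\Omega|}i\Big)^{2/N}.$$

The weak formulation \eqref{weakform} of the Appendix reads
$$u+k^2(U^*J+J^*nU)u+k^4J^*nJu=0 .$$
So $(u,k^2Ju)$ is an eigenvector, with eigenvalue $k^{-2}$, of the compact operator
$$
\mathcal K=\begin{pmatrix}-U^*J-J^*nU&-J^*n\\ J&0\end{pmatrix}
\qquad\mbox{on }\mathcal H\oplus\mathcal L .
$$
In particular, the transmission eigenvalues have no finite accumulation point.

The operator $\mathcal K$ is a sum of four terms, and the $i$-th singular value of each
is at most $\bar n\,s_i(J)$. Therefore $s_{4i-3}(\mathcal K)\le4\bar n\,s_i(J)$, and
$$s_i(\mathcal K)\le C\bar n\sqrt\omega\,(|\Omega|/i)^{2/N}\qquad\mbox{for all }i.$$
By Weyl's inequality \cite[Chapter 1]{Si}, the product of the moduli of the $j$ largest
eigenvalues of $\mathcal K$ does not exceed $s_1(\mathcal K)\cdots s_j(\mathcal K)$.
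Since $j!\ge(j/e)^j$, we obtain
$$
(k_j^*)^{-2}\le\Big(\prod_{i\le j}s_i(\mathcal K)\Big)^{1/j}
\le C\bar n\sqrt\omega\,\Big(\frac{|\Omega|}j\Big)^{2/N}.
$$
This is \eqref{allvar}. To get \eqref{allconst}, we combine it with $k_j^*\ge k_1$ and
Theorem \ref{main}(a).
\end{proof}

\section{Two-sided bounds on convex sets}

We start with a particular case of an inequality of H\"ormander \cite{Ho}. Its constant
does not depend on the frequency.

\begin{lem}\label{horm}
If $\Omega$ lies in a slab of width $a$ orthogonal to the $x_i$ axis, then
$$\|\partial_iu\|\le a\,\|\Delta u+\kappa^2u\|
\qquad\mbox{for all }u\in H^2_0(\Omega),\ \kappa\in\R .$$
\end{lem}

\begin{proof}
We may assume that $|x_i|\le a/2$ in $\Omega$. Integration by parts gives
$$
\operatorname{Re}\int(\Delta u+\kappa^2u)\,x_i\partial_i\bar u\,dx
=-\|\partial_iu\|^2+\tfrac12\|\nabla u\|^2-\tfrac12\kappa^2\|u\|^2 ,
$$
and therefore
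$$
\|\partial_iu\|^2=-\operatorname{Re}\int(\Delta u+\kappa^2u)
\big(x_i\partial_i\bar u+\tfrac12\bar u\big)\,dx .
$$
We conclude by the Cauchy--Schwarz inequality and Poincar\'e's inequality
$\|u\|\le(a/\pi)\|\partial_iu\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
By John's theorem, $\Omega$ contains a box with sides $2a_i/\sqrt N$ and is contained in
a box with sides $2Na_i$. The eigenvalues $k_j$ decrease when the set grows, and
$k_j(t\Omega,n)=k_j(\Omega,n)/t$. So it is enough to prove that $\kappa_j\asymp K_j$ for
$\Omega=\prod_i(0,a_i)$.

\medskip
\emph{Lower bound.} Let $\kappa=\kappa_j$, and let $E$ be a subspace of dimension $j$ on
which \eqref{quasi} holds. By Lemma \ref{horm},
\begin{equation}\label{partial}
\|\partial_iu\|\le\delta\kappa^2a_i\|u\|,\qquad u\in E,\quad 1\le i\le N .
\end{equation}
For $i=N$, this and Poincar\'e's inequality give
\begin{equation}\label{c2}
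\delta\kappa^2a_N^2\ge1 .
\end{equation}
Next, \eqref{quasi} implies $\|\nabla u\|^2\ge(1-\delta)\kappa^2\|u\|^2$, so
\eqref{partial} gives $N(\delta\kappa a_1)^2\ge1-\delta$. Also
$(\delta\kappa a_1)^2\ge\delta$ by \eqref{c2}. By adding both inequalities, we get
\begin{equation}\label{c1}
\delta\kappa a_1\ge(N+1)^{-1/2}.
\end{equation}

Let $\beta_i=2\sqrt N\,\delta\kappa a_i$, and let $A'$ be the part of the shell
\eqref{shell} where $|\xi_i|\le\kappa\beta_i$ for all $i\ge2$. By \eqref{quasi},
\eqref{partial} and Chebyshev's inequality, the fraction of $\|\hat u\|^2$ outside $A'$
is at most $\frac14+\frac{N-1}{4N}\le\frac12$ for every $u\in E$.

To bound $|A'|$, let $S$ be the set of indices $i\ge2$ with $\beta_i\le1/(2\sqrt N)$. Fix
the coordinates $\xi_i$, $i\in S$, of a point of $A'$. Their squares add up to at most
$\kappa^2/4$. So the vector $\zeta$ of the remaining coordinates satisfies
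$\big||\zeta|^2-R^2\big|\le2\delta\kappa^2$, where $\frac34\kappa^2\le R^2\le\kappa^2$,
and hence $\big||\zeta|-R\big|\le3\delta\kappa$. By Fubini's theorem,
$$
|A'|\le C\delta\kappa^N\prod_{i\in S}\beta_i
\le C\delta\kappa^N\prod_{i=2}^N\min\{1,\delta\kappa a_i\}.
$$
Now Lemma \ref{count}, together with \eqref{c2} and \eqref{c1}, shows that the three
conditions \eqref{three} hold at $K=\kappa$ up to constant factors. If we multiply $K$ by
$t\ge1$, each left hand side is multiplied by at least $t$. Thus $K_j\le C\kappa_j$.

\medskip
\emph{Upper bound.} Let $K=K_j$ and $\kappa=\Lambda K$, where $\Lambda$ is a large
constant depending only on $N$. For $\xi$ in the lattice $\prod_i(6\pi/a_i)\Z$, put
$$
u_\xi(x)=e^{i\xi\cdot x}\prod_{i=1}^N\sin^2\frac{\pi x_i}{a_i}\in H^2_0(\Omega),
\qquad
D_\xi=\xi+\prod_{i=1}^N\Big[-\frac{3\pi}{a_i},\frac{3\pi}{a_i}\Big].
$$
The functions $u_\xi$ are linearly independent, and the cells $D_\xi$ tile $\R^N$. On
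$\Omega$, each $u_\xi$ is a combination of exponentials with frequencies in
$D_\xi\cap\prod_i(2\pi/a_i)\Z$. The exponentials with frequencies in this last lattice
are orthogonal in $L^2(\Omega)$. Hence \eqref{quasi} holds on the span of those $u_\xi$
for which
\begin{equation}\label{cell}
\big||\zeta|^2-\kappa^2\big|\le\delta\kappa^2\qquad\mbox{for all }\zeta\in D_\xi .
\end{equation}
It remains to find $j$ such cells.

Let $Y$ be the set of $\eta\in\R^N$ with
$$
\Big(1-\frac\delta2\Big)\kappa^2\le|\eta|^2\le\kappa^2,\qquad
|\eta_i|\le\frac{\kappa}{2\sqrt N}\min\{1,\delta Ka_i\}\quad\mbox{for }i\ge2 .
$$
If $\eta\in Y$, then $|\eta_i|\le\delta\kappa Ka_i$ for all $i$; for $i=1$ this follows
from the first condition in \eqref{three}. By the second condition, every $\zeta$ in the
same cell as $\eta$ satisfies
$$
\big||\zeta|^2-|\eta|^2\big|
\le\sum_{i=1}^N\Big(\frac{12\pi|\eta_i|}{a_i}+\frac{36\pi^2}{a_i^2}\Big)
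\le N\delta\kappa^2\Big(\frac{12\pi}\Lambda+\frac{36\pi^2}{\Lambda^2}\Big)
\le\frac{\delta\kappa^2}2
$$
when $\Lambda$ is large. So every cell that meets $Y$ satisfies \eqref{cell}.

For each allowed value of $(\eta_2,\dots,\eta_N)$, the allowed values of $\eta_1$ contain
an interval of length $\delta\kappa/4$. By the third condition in \eqref{three}, the
number of cells that meet $Y$ is at least
$$
\frac{|Y|\,a_1\cdots a_N}{(6\pi)^N}
\ge c\,\delta\kappa^Na_1\cdots a_N\prod_{i=2}^N\min\{1,\delta Ka_i\}\ge c\Lambda^Nj\ge j ,
$$
again for large $\Lambda$. Thus $\kappa_j\le\Lambda K_j$.

\medskip
Finally, the third expression in \eqref{three} equals
$\delta Ka_1\prod_{i\ge2}\min\{Ka_i,\delta K^2a_i^2\}$. For $j=1$, the third condition is
therefore a consequence of the other two. Since $a_1\asymp\diam\Omega$ and
$a_N\asymp r_\Omega$, we obtain \eqref{first}.
\end{proof}

\subsection{Weak contrast}

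We will use some standard facts of semiclassical analysis, see \cite[Chapters 4 and
5]{Zw}. For $b\in C_c^\infty(\R^{2N})$, let $\Op(b)=b^w(x,-i\nabla/k)$ be the Weyl
quantization. These operators are bounded on $L^2$ uniformly in $k\ge1$, they are
self-adjoint when $b$ is real, and
\begin{equation}\label{comm}
[\Delta,\Op(b)]=2ik\Op(\xi\cdot\nabla_xb).
\end{equation}
As $k\to\infty$, we have $\Op(b_1)\Op(b_2)-\Op(b_1b_2)\to0$ in norm, also when one of the
factors is a function of $x$ in $C_c^\infty(\R^N)$. Every bounded sequence $u_k$ in $L^2$
has a subsequence with a \emph{defect measure} $\nu\ge0$, which means that
$\langle\Op(b)u_k,u_k\rangle\to\int b\,d\nu$ for all $b$. If $\|u_k\|=1$, the $u_k$
vanish outside $\Omega$, and $\|k^{-2}\Delta u_k+u_k\|\to0$, then $\nu$ is a probability
measure on $\overline\Omega\times S^{N-1}$.

\begin{proof}[Proof of Theorem \ref{weak}]
Write $X=X(\rho)$. We may let $\ve\to0$ with a fixed sign $\sigma$. Put
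$$L=\frac1{2k}(\Delta+k^2)+\frac{\ve k}4\,\rho .$$
By \eqref{square}, $Q_k(u)\le0$ if and only if
\begin{equation}\label{weakq}
\int_\Omega\frac{|Lu|^2}\rho\,dx\le\Big(\frac{\ve k}4\Big)^2\int_\Omega\rho\,|u|^2dx .
\end{equation}

\medskip
\emph{Upper bound.} Fix $\tau>\pi/X$, and let $k=4\tau/|\ve|$. In suitable coordinates
$x=(t,y)\in\R\times\R^{N-1}$, the set $\Omega$ contains a segment $[0,l]\times\{0\}$ such
that $R(t)=\int_0^t\rho(s,0)\,ds$ satisfies $\tau R(l)>\pi$. The function
$$f(t)=e^{i\sigma\tau R(t)}\sin\frac{\pi R(t)}{R(l)}$$
belongs to $H^1_0(0,l)$, and for $y=0$ it satisfies
\begin{equation}\label{oned}
\int_0^l\frac{|if'+\sigma\tau\rho(t,y)f|^2}{\rho(t,y)}\,dt<\tau^2\int_0^l\rho(t,y)|f|^2dt ,
\end{equation}
because the quotient of the two integrals is $(\pi/R(l))^2$. By density we may replace
$f$ by a function in $C_c^\infty(0,l)$. By continuity, \eqref{oned} then holds with a
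uniform margin for $|y|\le r$, where $r$ is so small that
$[0,l]\times\{|y|\le r\}\subset\Omega$.

Let $u=e^{ikt}f(t)g(y)$, with $g$ in a fixed subspace of $C_c^\infty(\{|y|<r\})$ of
dimension $j$. We have
$$Lu=e^{ikt}\Big((if'+\sigma\tau\rho f)\,g+\frac1{2k}\Delta(fg)\Big).$$
So \eqref{weakq} holds for all these $u$ when $|\ve|$ is small. Hence
$\limsup|\ve|k_j\le4\tau$, and we let $\tau$ decrease to $\pi/X$.

\medskip
\emph{Lower bound.} It suffices to consider $j=1$. Suppose that $|\ve|k_1/4\le\tau<\pi/X$
along a sequence $\ve\to0$. By Theorem \ref{lyap}, $k=k_1\to\infty$. Choose $u=u_k$ with
$\|u\|=1$ satisfying \eqref{weakq}. Then $\|\Delta u+k^2u\|=O(k)$. After passing to a
subsequence, we obtain a defect measure $\nu$, which is a probability measure on
$\overline\Omega\times S^{N-1}$.

We claim that there is $\tilde\rho\in C_c^\infty(\R^N)$ such that
$$
\tilde\rho\ge0,\qquad\tilde\rho>\rho\ \mbox{ on }\overline\Omega,\qquad
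2\theta_0:=\tau\sup_{\text{lines }\gamma}\int_\gamma\tilde\rho\,ds<\pi .
$$
Indeed, assume that $0\in\Omega$. Take $\eta>0$ small, and then $t>1$ close to $1$. The
function $\rho(x/t)+\eta$, defined on $t\Omega\supset\overline\Omega$, exceeds $\rho$ on
$\overline\Omega$. By convexity, its line integrals are at most
$t(X+\eta\diam\Omega)$. We take for $\tilde\rho$ a nonnegative minorant of it in
$C_c^\infty(t\Omega)$ which still exceeds $\rho$ on $\overline\Omega$.

For $|\xi|=1$, define
$$
\theta(x,\xi)=-\theta_0+\tau\int_{-\infty}^0\tilde\rho(x+s\xi)\,ds\in[-\theta_0,\theta_0].
$$
Let $b\in C_c^\infty(\R^{2N})$ be real, and equal to $\tan\theta$ when $|\xi|=1$ and $x$
is near $\overline\Omega$. Then
$$\xi\cdot\nabla_xb=\tau\tilde\rho\,(1+b^2)\qquad\mbox{on the support of }\nu .$$

Put $T=\Op(b)$, and extend $\rho$ to a nonnegative continuous function with compact
support. By approximating $\rho$ uniformly with smooth functions, we see that
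$[\rho,T]\to0$ in norm, and that
$$
\|\rho^{1/2}u\|^2+\|\rho^{1/2}Tu\|^2\to\int\rho\,(1+b^2)\,d\nu .
$$
Since $\ve k$ is bounded, \eqref{comm} gives
$$\big|\langle[L,T]u,u\rangle\big|\to\tau\int\tilde\rho\,(1+b^2)\,d\nu .$$
On the other hand, $L$ and $T$ are symmetric and $Lu$ vanishes outside $\Omega$. So, by
\eqref{weakq},
$$
\big|\langle[L,T]u,u\rangle\big|\le2|\langle Lu,Tu\rangle|
\le2\tau\|\rho^{1/2}u\|\,\|\rho^{1/2}Tu\|
\le\tau\big(\|\rho^{1/2}u\|^2+\|\rho^{1/2}Tu\|^2\big).
$$
In the limit we get $\int(\tilde\rho-\rho)(1+b^2)\,d\nu\le0$, which is impossible.
\end{proof}

\section{Applications to the minimization problem}

\subsection{Optimal sets and optimal exponents}

The sets that reach the optimal order for small $j$ are elongated. For $j=1$ they are the
boxes of Knapp's example in Fourier restriction theory.

\begin{proof}[Proof of Theorem \ref{main}, part (b)]
If $j\le\delta^{1-N}$, we take the box with sides
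$$a_1=\delta^{-1},\qquad a_2=\dots=a_N=j^{\frac1{2(N-1)}}\,\delta^{-1/2}\le a_1 .$$
Its measure is $j^{1/2}\delta^{-(N+1)/2}$. If $j>\delta^{1-N}$, we take the cube of
measure $j/\delta$, whose side is at least $\delta^{-1}$.

In both cases the conditions \eqref{three} hold with $K=1$. So $\kappa_j\le C$, by the
upper bound in the proof of Theorem \ref{convex}, and $|\Omega|k_j^N\le CF_j(n)$.

The last assertion of the theorem follows from (a), (b) and Lemma \ref{star}.
\end{proof}

\begin{rem}
For $\delta\le1/2$ and $j\le\delta^{1-N}$, the two sides of \eqref{lyapineq} are
comparable on these boxes. Hence the power $j^{1/2}$ cannot be improved. Moreover, for
$j=1$ they give $k_1^N\int_\Omega|n-1|^s\,dx\to0$ as $n\to1$ whenever $s>(N+1)/2$. So the
exponent of the contrast cannot be increased either.
\end{rem}

\begin{proof}[Proof of Corollary \ref{shapes}]
For the unit ball, \eqref{three} gives $K_j^N=\max\{\delta^{-N},j/\delta\}$, and (a)
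follows. Part (b) is a consequence of Theorem \ref{weak} and the isodiametric inequality
$\diam\Omega>\diam B$.

For (c), we write
$$
\delta^{\frac{N+1}2}|\Omega|\,\kappa_1^N\asymp
(\delta\kappa_1a_1)\prod_{i=2}^N\big(\sqrt\delta\,\kappa_1a_i\big).
$$
The left hand side is at most $CM$, and by Theorem \ref{convex} each factor on the right
is at least $c$. So each factor lies between $c$ and $CM$.
\end{proof}

To prove Proposition \ref{holes} we remove from a needle a set of codimension two. This
forces a standing wave to have nodes at prescribed places, and the lowest eigenvalue of
the form $Q_k$ then changes sign many times.

\begin{proof}[Proof of Proposition \ref{holes}]
If $\delta$ is bounded below, then $j$ is bounded, and the result follows from Theorem
\ref{main}(b). So let $\delta$ be small. It is enough to find a set of measure at most
$C\delta^{-(N+1)/2}$ having at least $c/\delta$ eigenvalues with $\kappa\in[1,2]$, since
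we can then take a bounded number of disjoint copies.

We will choose a large constant $A$ and then a large integer $M$, both depending only on
$N$. Let
$$
l=A/\delta,\qquad h=l/M,\qquad D=(0,l)\times(0,\sqrt l\,)^{N-1}.
$$
Let $V$ be the space of functions in $H^2_0(D)$ with zero trace on the hyperplanes
$\{x_1\in h\Z\}$. We write $x=(x_1,x')$.

\medskip
\emph{Step 1. If $\kappa\in[1,2]$ and $\kappa h\in\pi\Z$, some $u\in V\cap C_c^\infty(D)$
satisfies \eqref{quasi} strictly.} Fix $\phi\in C_c^\infty((0,1)^N)$, $\phi\ne0$, and take
$$u(x)=\sin(\kappa x_1)\,\phi\big(x_1/l,\,x'/\sqrt l\,\big).$$
For large $l$ we have $\|u\|^2\ge c|D|$ and $|\Delta u+\kappa^2u|\le C/l$. Hence
$\|\Delta u+\kappa^2u\|\le CA^{-1}\delta\|u\|$, and it suffices to take $A$ large.

\medskip
\emph{Step 2. If $\kappa\in[1,2]$ and $\kappa h\in\pi(\Z+\frac12)$, no $u\in V$ with
$\|u\|=1$ satisfies \eqref{quasi}.} Otherwise $\|\Delta u+\kappa^2u\|\le4\delta$, and
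Lemma \ref{horm} gives
$$\|\nabla_{x'}u\|^2\le16N\,l\,\delta^2=16NA\delta .$$
On each slab between consecutive hyperplanes, $u$ belongs to $H^2\cap H^1_0$. There we
expand it in a sine series in $x_1$, and we take the Fourier transform in $x'$. The
operator $\Delta+\kappa^2$ becomes multiplication by
$$p(m,\xi')=\kappa^2-(m\pi/h)^2-|\xi'|^2,\qquad m\ge1 .$$
Since $|\kappa-m\pi/h|\ge\pi/(2h)$ and $\kappa\ge1$, we have
$1/h\le|p(m,\xi')|+|\xi'|^2$. We integrate this inequality against the squared modulus of
the coefficients of $u$, and we add over the slabs. The result is
$$
\frac{M\delta}A=\frac1h\le\|\Delta u+\kappa^2u\|+\|\nabla_{x'}u\|^2\le(4+16NA)\,\delta ,
$$
which is false when $M$ is large.

\medskip
\emph{Step 3. The open set.} For $m\ge1$, let
$$
\Sigma_m=\{x:\ x_1\in h\Z,\ x_2\in2^{-m}\Z\},\qquad\Omega_m=D\setminus\Sigma_m .
$$
The functions $u$ of Step 1 belong to $H^2_0(\Omega_m)$. To see this, let $r$ be the
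distance to $\Sigma_m$, so that $u=O(r)$. Take a smooth $\chi$ equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\eta>0$, the function
$u\,\chi(\log r/\log\eta)$ lies in $C_c^\infty(\Omega_m)$. In its second derivatives, the
terms where $\chi$ is differentiated are $O(r^{-1}|\log\eta|^{-1})$, and they are
supported in $\{\eta^2\le r\le\eta\}$. As $\Sigma_m$ has codimension two, their squared
$L^2$ norm is $O(|\log\eta|^{-1})$. So these functions tend to $u$ in $H^2$ as
$\eta\to0$.

Next, for large $m$ the conclusion of Step 2 holds with $H^2_0(\Omega_m)$ in place of
$V$. Suppose not. There are finitely many values of $\kappa$ in Step 2, so for one of them
we find $u_m\in H^2_0(\Omega_m)$, with $m\to\infty$ and $\|u_m\|=1$, satisfying
\eqref{quasi}. A subsequence converges weakly in $H^2_0(D)$, and strongly in $L^2$, to
some $u$ with $\|u\|=1$ which satisfies \eqref{quasi}. The space $H^2(\R^N)$ is
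continuously embedded in the space of bounded continuous functions of $(x_1,x_2)$ with
values in $L^2(\R^{N-2})$ (in $\mathbb C$ if $N=2$). Since the sets $\Sigma_m$ increase,
$u$ has zero trace on all of them, and by continuity on the hyperplanes
$\{x_1\in h\Z\}$. Thus $u\in V$, contrary to Step 2.

Fix such an $m$. On $\Omega_m$, the lowest eigenvalue $\mu_1(k)$ of the form $Q_k$ has
opposite signs at consecutive points $\kappa$ of $\frac\pi{2h}\Z\cap[1,2]$. It is
continuous, and its zeros are transmission eigenvalues (see the Appendix). So there are at
least $2h/\pi-2\ge c/\delta$ of them. Finally, $|\Omega_m|=(A/\delta)^{(N+1)/2}$.
\end{proof}

\subsection{Comparison with earlier bounds}

We end by comparing our results with those mentioned in the Introduction.

\bigskip
{\bf The Dirichlet eigenvalue.} For a constant index, Theorem \ref{cps} and the classical
Faber--Krahn inequality give $|\Omega|k_1^N\ge c\,(n+1)^{-N/2}$. Theorem \ref{main}
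improves this by the factor $\delta^{-(N+1)/2}$, and shows that no larger order is
possible.

The difference matters in the inverse problem. As an estimate for an unknown index $n>1$,
Theorem \ref{cps} reads $\sup n\ge\lambda_1(\Omega)/k_1^2$. This says nothing when
$k_1^2\ge\lambda_1(\Omega)$, which is always the case for weak contrasts. On the other
hand, Theorem \ref{lyap} gives
$$
\sup|n-1|\ge c\,\Big(\frac{j^{1/2}}{|\Omega|\,k_j^N}\Big)^{\frac2{N+1}},
$$
which is nontrivial for every value of the data.

\bigskip
{\bf Inscribed and circumscribed balls.} For a constant index, Theorem \ref{cgh} and
formula \eqref{first} for balls give
$$
\frac c{\delta\diam\Omega}\le\sqrt{n+1}\;k_1\le\frac C{\delta\,r_\Omega}.
$$
This yields no lower bound in terms of the measure. For convex sets, \eqref{first} shows
that the left hand side has the right order exactly when
$r_\Omega\ge c\sqrt\delta\,\diam\Omega$. Below this threshold the inner radius takes
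over, with the power $\delta^{-1/2}$ instead of $\delta^{-1}$. By Corollary
\ref{shapes}(c), the almost optimal convex sets lie at the threshold.

\bigskip
{\bf Weyl asymptotics.} For a ball and a constant index, the number of real eigenvalues
below $k$ grows like a multiple of $|n^{N/2}-1|\,|\Omega|\,k^N$, see \cite{PhS}. Since
$|n^{N/2}-1|\asymp\delta(n+1)^{N/2}$, this corresponds to the second term in $F_j(n)$. By
Theorem \ref{main}, the Weyl order is a uniform lower bound for the eigenvalues of every
star-shaped set, and no such set reaches it until $j$ is of order $\delta^{1-N}$.

\appendix

\section{Min--max transmission eigenvalues}

We collect here the facts about $k_j$ used above. The construction is that of
\cite{PS, CGH}.

If $(v,w)$ solves \eqref{itp}, then $u=w-v$ satisfies $\Delta u+k^2u=-k^2(n-1)w$. The
equation for $w$ becomes
\begin{equation}\label{weakform}
\int_\Omega\frac1q\,(\Delta u+k^2u)(\Delta\bar\varphi+k^2n\bar\varphi)\,dx=0
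\qquad\mbox{for all }\varphi\in H^2_0(\Omega).
\end{equation}
Conversely, a solution $u\in H^2_0(\Omega)$ of \eqref{weakform} gives a solution of
\eqref{itp}, namely
$$w=-\frac{\Delta u+k^2u}{k^2(n-1)},\qquad v=w-u.$$

For real $k$, the left hand side of \eqref{weakform} is the sesquilinear form of $Q_k$.
This form is closed and bounded below in $L^2(\Omega)$, and its domain is compactly
embedded. Let $\mu_1(k)\le\mu_2(k)\le\dots$ be its eigenvalues. By the min--max
principle they are continuous in $k\ge0$, and $\mu_1(0)>0$. The multiplicity of $k>0$ as
a transmission eigenvalue is the number of indices $j$ with $\mu_j(k)=0$.

Now, $Q_k\le0$ on some subspace of dimension $j$ if and only if $\mu_j(k)\le0$. Hence
$k_j$ is the first zero of $\mu_j$. It follows that $k_1^*=k_1$ and $k_j^*\le k_j$.

By \eqref{form}, $k_j$ does not increase when $\Omega$ is enlarged, or when $q$ is
increased with $\sigma$ fixed. In particular every $k_j$ is finite, by comparison with a
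cube contained in $\Omega$ with the constant index $1+\sigma\inf q$. For such a cube, test
functions were given in the proof of Theorem \ref{convex}.

\begin{lem}\label{star}
Suppose that, for every $t\in(0,1)$, we have $t\Omega\subset\Omega$ and $q(tx)\ge q(x)$
for almost every $x\in\Omega$. Then $k_j^*=k_j$ for all $j$.
\end{lem}

\begin{proof}
For $u\in H^2_0(\Omega)$ and $0<t<1$, the function $u_t(x)=u(x/t)$ belongs to
$H^2_0(\Omega)$, and a change of variables gives
$$Q_{k/t}(u_t)\le t^{N-4}Q_k(u).$$
So each of the inequalities $\mu_j(k)\le0$ and $\mu_j(k)<0$ persists when $k$ increases.
If $\mu_j$ had a zero $k'>k_j$, it would therefore vanish on all of $[k_j,k']$. This is
impossible, since we saw in the proof of Theorem \ref{all} that the eigenvalues are
isolated. Thus $k_j$ is the only zero of $\mu_j$, and the multiplicity of any $k>0$ is
the number of indices $j$ with $k_j=k$.
\end{proof}

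\end{document}
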